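# A short proof of the Foldy–Lax approximation for small sound-soft obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Challa–Sini far-field expansion for scattering by many small obstacles. In the Coulomb energy norm, the single-layer operator is a small perturbation of the direct sum of the Foldy–Lax matrix and an identity operator. The inverse of the matrix is bounded by smearing the point charges over spheres and applying Rellich's lemma. No constant depends on the shapes of the obstacles. The original statement needs a correction: an appendix shows that each of its two assertions, taken on its own, is false.

## 1. Setting and results

Let $D_1,\dots,D_M\subset\mathbb R^3$ be bounded Lipschitz domains, and let $z_m\in D_m$. Put
$$a=\max_m\operatorname{diam}D_m,\qquad d=\min_{j\ne m}\operatorname{dist}(D_m,D_j),\qquad r_{mj}=|z_m-z_j|.$$
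Assume $0<\kappa\le\kappa_{\max}$ and $0<d\le d_{\max}$. If $M=1$, read $a/d$ as $0$.

Let $\Phi_\kappa(x)=e^{i\kappa|x|}/(4\pi|x|)$. The scattered field $U^s$ is the radiating solution of $(\Delta+\kappa^2)U^s=0$ outside the obstacles, with $U^s=-e^{i\kappa\theta\cdot x}$ on their boundaries. Its far field is defined by
$$U^s(x)=\Phi_\kappa(x)\,\big(U^\infty(\hat x,\theta)+o(1)\big).$$
This is the normalization used in the computations of [1], whose definition omits the factor $4\pi$.

Let $\sigma_m$ be the equilibrium density on $\partial D_m$, so that $\Phi_0*\sigma_m=1$ there. The capacitance is $C_m=\int\sigma_m$. The Foldy–Lax system is
$$Q_m+C_m\sum_{j\ne m}\Phi_\kappa(z_m-z_j)Q_j=-C_me^{i\kappa\theta\cdot z_m}.\tag{FL}$$
The quantity to be estimated is
$$R=\sup_{\hat x,\theta\in\mathbb S^2}\Big|U^\infty(\hat x,\theta)-\sum_me^{-i\kappa\hat x\cdot z_m}Q_m\Big|.$$

### Previous results

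Set
$$\mathcal E=M\kappa a^2+\Big(M(M-1)+M(M-1)^2\frac ad\Big)\Big(\frac{\kappa a^3}{d}+\frac{a^3}{d^2}\Big).$$
Theorem 1.2 of Challa and Sini [1] makes two assertions.

**(A)** If $a\le a_0$ and $\sqrt{M-1}\,a/d\le c_0$, then $R=O(\mathcal E)$. The constants depend only on $\kappa_{\max}$, $d_{\max}$ and the Lipschitz character of the rescaled obstacles.

**(B)** The system (FL) is invertible if $a/d\le c_1$ and
$$\cos(\kappa r_{mj})\ge0\quad\text{for all }j\ne m.\tag{cos}$$
Here $c_1$ depends only on the Lipschitz character.

The proof of (A) in [1] uses the estimate behind (B), so it tacitly assumes (cos). It proceeds through scaling estimates for single-layer, double-layer and Dirichlet-to-Neumann operators, and two intermediate systems of charges. Two of its steps are invalid. Section 2.2 inverts the static exterior double-layer operator, which annihilates constants. The appendix replaces $\cos(\kappa r_{mj})$ by its minimum in a sum whose terms have both signs.

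The same invertibility lemma is used in [2], and in [3], which gives a single-layer treatment of power-law regimes. The approximation for arbitrary shapes goes back to Ramm [4]. Related rigorous results concern the Laplace equation (Maz'ya and Movchan [5]), discs in the plane (Cassier and Hazard [6]) and time-domain models (Kachanovska and Savchuk [7]).

### The theorem

Condition (cos) excludes $\pi/2<\kappa r_{mj}<3\pi/2$. By the triangle inequality, $\kappa r_{mj}\le\pi/2$ is then an equivalence relation. Call its classes *clusters*. Centres in different clusters are at least $3\pi/(2\kappa)$ apart.

If the obstacles lie in a region $\Omega$, there are at most $(1+\kappa_{\max}\operatorname{diam}\Omega)^3$ clusters, however large $M$ is. In the example of (cos) given in [1], namely $\operatorname{diam}\Omega<\pi/(2\kappa)$, there is just one.

We write $\lesssim$ for inequality up to an absolute constant, and put
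$$\mathcal E_0=M\kappa a^2+M(M-1)^{2/3}\Big(\frac{\kappa a^3}{d}+\frac{a^3}{d^2}\Big)\le\mathcal E .$$

**Theorem.** *There are an absolute constant $\delta>0$, a constant $c_0>0$ depending only on $\kappa_{\max}d_{\max}$, and positive constants $\delta_N,K_N,c_{1,N}$ depending only on $N$, such that the following hold.*

1. *Assume (cos) with at most $N$ clusters, and $\kappa a\le\delta_N$. If $a/d\le1/8$, then (FL) is invertible. If $\sqrt{M-1}\,a/d\le c_0$, then*
$$R\lesssim\min(\mathcal E,\;K_N^2\,\mathcal E_0).$$

2. *Assume $\kappa a\le\delta$, $\sqrt{M-1}\,a/d\le c_0$, and*
$$\kappa Ma\le\tfrac14\quad\text{or}\quad(M-1)^{2/3}a/d\le\tfrac1{10}.\tag{1}$$
*Then (FL) is invertible and $R\lesssim\mathcal E_0$, whether or not (cos) holds.*

3. *Assume (cos) with at most $N$ clusters, and $a/d\le c_{1,N}$. Then (FL) is invertible, with no restriction on $\kappa a$.*

**Comparison with the original statement.** Part 1 gives (A) and (B) under the combined hypotheses of [1], with $a_0=\delta_N/\kappa_{\max}$. All dependence on the shapes disappears. The only added dependence is that of $a_0$ on $N$, or on the size of the region.

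Since $\mathcal E\ge Ma\,(M-1)^2a^3/d^3$,
$$\text{if (1) fails, then }\ \mathcal E>\tfrac1{4000}\max(Ma,\,1/\kappa).\tag{2}$$
So part 2 proves (A) exactly as printed whenever its remainder is small, either compared with the wavelength or compared with the scale $Ma$ of the main term.

The printed theorem cannot be proved verbatim. The appendix shows that (A) is false without (cos), and that the dependence on $N$ in part 3 cannot be removed. I do not know whether $\delta_N$ in part 1 can be chosen independently of $N$. That question concerns only configurations that span unboundedly many wavelengths and have a large remainder in the sense of (2).

**What is new.** The new contributions are the reduction to one perturbation estimate, a valid stability bound under (cos), the shape-independent remainder $\mathcal E_0$, and the counterexamples. Equilibrium densities serve as a Galerkin basis in [7]. Smearing point charges is Onsager's device [8], also used in [5] and [1]. The compactness argument in Lemma 2 is modelled on the coercivity argument of the factorization method [9, Chapter 1].

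The proof uses the following textbook facts [10, 11]:

- uniqueness for the exterior Dirichlet problem;
- Rellich's lemma, that a radiating solution with zero far field vanishes in a connected exterior domain;
- equivalence of the Coulomb energy norm and the $H^{-1/2}$ norm on a Lipschitz boundary, needed only for completeness of the space;
- monotonicity of capacitance, and the mean value formula for the Helmholtz equation.

## 2. Reduction to the matrix

Let $G_{mj}=\Phi_\kappa(z_m-z_j)$ for $j\ne m$, and $G_{mm}=0$. Put
$$A=I+\big(\sqrt{C_m}\,G_{mj}\sqrt{C_j}\big)_{m,j}.$$
With $Q_m=\sqrt{C_m}\,y_m$, the system (FL) reads $(Ay)_m=-\sqrt{C_m}\,e^{i\kappa\theta\cdot z_m}$. Since $D_m\subset B(z_m,a)$, we have $C_m\le4\pi a$.

The balls $B(z_j,d/2)$ are disjoint. Comparing volumes shows that the $k$-th nearest centre to $z_m$ is at distance at least $k^{1/3}d/3$. Hence
$$\sum_{j\ne m}\frac a{r_{mj}}\le\beta:=5(M-1)^{2/3}\frac ad.\tag{3}$$
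Set $\eta=\kappa a+(\kappa a+a/d)\beta$, so that $Ma\eta\le5\mathcal E_0$.

**Proposition 1.** *There is an absolute $c_*\in(0,1)$ with the following property. If $\|A^{-1}\|\le K$, where $K\ge1$, and $K\eta\le c_*$, then $R\lesssim K^2Ma\eta$.*

Rescaling lengths leaves $A$, $\beta$, $\eta$ and $R/a$ unchanged. We therefore take $\kappa=1$ in the proofs of Sections 2 and 3.

For a compactly supported $\rho\in H^{-1}(\mathbb R^3)$, put $v_\rho=\Phi_0*\rho$ and
$$\|\rho\|^2=\langle\bar\rho,v_\rho\rangle=\int|\nabla v_\rho|^2 .$$
All pairings are bilinear. Let $\chi,\chi'$ be cutoffs equal to $1$ near the supports of $\rho,\tau$. Because $\rho=-\Delta v_\rho$, integration by parts gives
$$\langle\rho,f\rangle=\int\nabla v_\rho\cdot\nabla(\chi f),\tag{4}$$
$$\langle\rho\otimes\tau,k\rangle=\iint\big(\nabla v_\rho(x)\otimes\nabla v_\tau(y)\big):\nabla_x\nabla_y\big[\chi(x)\chi'(y)k(x,y)\big]\,dx\,dy.\tag{5}$$
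By mollification, (5) holds for locally $H^2$ kernels. One such kernel is $\Psi(x-y)$, where $\Psi=\Phi_1-\Phi_0$, since
$$|\Psi|\le\frac1{4\pi},\qquad|\nabla\Psi|\lesssim1,\qquad|\nabla^2\Psi(x)|\lesssim\frac1{|x|}.\tag{6}$$

*Proof of Proposition 1.* For small $c_*$, the hypothesis gives $a\le1$ and $a/d\le1/8$.

**The exact problem.** Give $H=\bigoplus_mH^{-1/2}(\partial D_m)$ the Hilbert norm $(\sum_m\|\rho_m\|^2)^{1/2}$. Its inner product is $(\rho,\bar\tau)$, where $(\rho,\tau)=\sum_m\langle\tau_m,\Phi_0*\rho_m\rangle$. Define $S:H\to H$ and $f_\theta\in H$ by
$$(S\rho,\tau)=\sum_{m,j}\langle\tau_m,\Phi_1*\rho_j\rangle,\qquad(f_\theta,\tau)=\sum_m\langle\tau_m,e^{i\theta\cdot x}\rangle .$$
If $S\rho=-f_\theta$, then $\sum_j\Phi_1*\rho_j$ has the required boundary values, so it equals $U^s$. Thus, provided $S$ is invertible,
$$U^\infty(\hat x,\theta)=-(S^{-1}f_\theta,f_{-\hat x}).\tag{7}$$

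**The Foldy–Lax problem.** The real vectors $e_m=\sigma_m/\sqrt{C_m}$ are orthonormal in $H$, and $\langle\rho_m,1\rangle=\sqrt{C_m}\,(\rho,e_m)$. Let $S_0$ act as $A$ on their span and as the identity on its orthogonal complement. Let $g_\theta=\sum_m\sqrt{C_m}\,e^{i\theta\cdot z_m}e_m$. Then $\|S_0^{-1}\|\le K$, $\|g_\theta\|^2\le4\pi Ma$, and
$$\sum_me^{-i\hat x\cdot z_m}Q_m=-(S_0^{-1}g_\theta,g_{-\hat x}).\tag{8}$$

**Comparison.** By construction,
$$((S-S_0)\rho,\tau)=\sum_{m,j}\langle\tau_m\otimes\rho_j,k_{mj}\rangle,$$
where $k_{mm}=\Psi(x-y)$ and $k_{mj}=\Phi_1(x-y)-\Phi_1(z_m-z_j)$ for $j\ne m$.

Take cutoffs supported in the balls $B(z_m,2a)$, with gradients $O(1/a)$. By (5) and Cauchy–Schwarz, the norm of block $(m,j)$ is at most a constant times the root mean square of
$$a|k_{mj}|+a^2|\nabla k_{mj}|+a^3|\nabla^2k_{mj}|$$
over $B(z_m,2a)\times B(z_j,2a)$. For $j=m$, this is $O(a)$ by (6). For $j\ne m$, we have $|x-y|\ge r_{mj}/2$, so differentiating $\Phi_1$ gives
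$$O\big(a^2(r_{mj}^{-1}+r_{mj}^{-2})\big).$$
By (3), the row and column sums of these bounds are $O(\eta)$. Schur's test yields $\|S-S_0\|\lesssim\eta$.

Similarly, (4) applied to $e^{i\theta\cdot x}-e^{i\theta\cdot z_m}$ gives
$$\|f_\theta-g_\theta\|\lesssim\sqrt M\,a^{3/2}\le\eta\sqrt{Ma}.$$

If $c_*$ is small, the Neumann series shows that $S$ is invertible, with $\|S^{-1}\|\le2K$ and $\|S^{-1}-S_0^{-1}\|\lesssim K^2\eta$. Subtracting (8) from (7) proves the proposition. ∎

## 3. The inverse of the matrix

Put $J(\mu)=\langle\bar\mu,\Phi_1*\mu\rangle$. Call $\mu\in H^{-1}(\mathbb R^3)$ *$N$-admissible* if it is supported in at most $N$ closed balls of radius $2$ whose centres are at least $3\pi/2$ apart. These balls are disjoint.

**Lemma 2.** *There is $T=T_N\ge0$ such that $\operatorname{Re}J(\mu)+T\operatorname{Im}J(\mu)\ge0$ for every $N$-admissible $\mu$.*

*Proof.* The function $\sin|x|/|x|$ is the mean of $e^{i\theta\cdot x}$ over $\mathbb S^2$. Hence
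$$\operatorname{Im}J(\mu)=\frac1{16\pi^2}\int_{\mathbb S^2}|\langle\mu,e^{-i\theta\cdot x}\rangle|^2\,d\theta\ge0 .$$
If this vanishes, then $u=\Phi_1*\mu$ has zero far field. By Rellich's lemma it vanishes outside the balls, so it lies in $H_0^1$ of their union. The first Dirichlet eigenvalue of a ball of radius $2$ is $\pi^2/4>1$. Therefore
$$\mu\ne0,\ \operatorname{Im}J(\mu)=0\quad\Longrightarrow\quad J(\mu)=\int\big(|\nabla u|^2-|u|^2\big)>0.\tag{9}$$

Suppose the lemma fails. Then there are admissible $\mu^n=\sum_k\mu_k^n(\cdot-x_k^n)$, with each $\mu^n_k$ supported in $\bar B(0,2)$, such that
$$\sum_k\|\mu^n_k\|^2=1,\qquad\operatorname{Re}J(\mu^n)+n\operatorname{Im}J(\mu^n)<0 .$$
Pass to a subsequence along which each $\mu_k^n$ converges weakly to some $\mu_k$, and each difference $x_k^n-x_l^n$ either converges or tends to infinity. Group together the indices whose differences converge. For each group $g$, placing its $\mu_k$ at their limiting relative positions gives an admissible distribution $\nu_g$.

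The number $J(\mu^n)-1$ is a finite sum of terms (5). Their kernels are $\Psi(x-y)$ and $\Phi_1(x-y+x_k^n-x_l^n)$ for $k\ne l$, and we take cutoffs supported in $B(0,9/4)$. In each term, the tensor product converges weakly in $L^2(\mathbb R^6)$. The differentiated kernel converges strongly, with limit $0$ when $k,l$ are in different groups. Thus
$$J(\mu^n)\longrightarrow\ell=\Big(1-\sum_k\|\mu_k\|^2\Big)+\sum_gJ(\nu_g).$$

The choice of $\mu^n$ forces $\operatorname{Im}\ell=0$ and $\operatorname{Re}\ell\le0$. So every $\operatorname{Im}J(\nu_g)$ vanishes, and (9) gives $J(\nu_g)>0$ unless $\nu_g=0$. The bracket is nonnegative, and it equals $1$ if all the $\nu_g$ vanish. Hence $\ell>0$, a contradiction. ∎

**Proposition 3.** *Let $a/d\le1/8$.*

*(a) If (1) holds, then $\|A^{-1}\|\le2$.*

*(b) If (cos) holds with at most $N$ clusters and $\kappa a\le1/(4T_N+16)$, then $\|A^{-1}\|\le K_N:=2(1+T_N)$.*

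*Proof.* We may assume $M\ge2$. For $y\in\mathbb C^M$, put $Q_m=\sqrt{C_m}\,y_m$. Then
$$y^*Ay=|y|^2+Q^*GQ,\qquad|Q|^2\le4\pi a|y|^2 .$$

(b) Let $h=\min(d/2,1/4)$. Let $\omega_m$ be the uniform measure of mass $h/\sin h$ on the sphere $|x-z_m|=h$. The mean value formula says that $\langle\omega_m,u\rangle=u(z_m)$ for Helmholtz solutions $u$ in the enclosed ball. In particular, $\Phi_1*\omega_m=\Phi_1(\cdot-z_m)$ on and outside the sphere. For $\mu=\sum_mQ_m\omega_m$, it follows that
$$J(\mu)=Q^*GQ+\frac{\cot h+i}{4\pi}\,|Q|^2.\tag{10}$$

Choose one centre from each cluster. Since $\pi/2+1/4<2$, the balls of radius $2$ about these centres contain the support of $\mu$. So $\mu$ is $N$-admissible. Lemma 2 and the bound $\cot h\le2/d+4$ give
$$\operatorname{Re}\big[(1-iT)\,y^*Ay\big]\ge\Big(1-\frac{2a}d-(T+4)a\Big)|y|^2\ge\frac12|y|^2 .$$
This proves (b).

(a) If $(M-1)^{2/3}a/d\le1/10$, then (3) and Schur's test give $\|A-I\|\le\beta\le1/2$.

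Otherwise $Ma\le1/4$. Let $G_0$ be the matrix $G$ formed with $\Phi_0$. Repeat (10) with $\Phi_0$, unit masses and $h=d/2$. Positivity of the Coulomb energy gives $Q^*G_0Q\ge-|Q|^2/(2\pi d)$. Also $\|G-G_0\|\le M/(4\pi)$ by (6). Hence
$$\operatorname{Re}y^*Ay\ge(1-2a/d-Ma)|y|^2\ge\tfrac12|y|^2.\qquad∎$$

## 4. Proof of the theorem

Take $\delta=c_*/4$. Choose $c_0\le1/8$ with $5(1+\kappa_{\max}d_{\max})c_0^2\le c_*/4$. If $\sqrt{M-1}\,a/d\le c_0$, then $a/d\le1/8$ and
$$\eta\le\kappa a+\tfrac14c_*(M-1)^{-1/3},\tag{11}$$
where the second term is absent for $M=1$.

**Part 2.** Here $\eta\le c_*/2$. Propositions 3(a) and 1, with $K=2$, give invertibility and $R\lesssim\mathcal E_0$.

**Part 1.** Choose $\delta_N\le\min\{\delta,1/(4T_N+16)\}$ so that $2K_N^2\delta_N^{1/3}\le c_*$. Invertibility is Proposition 3(b). If (1) holds, the estimate follows from part 2.

If (1) fails, then $M-1\ge M/2>1/(8\kappa a)$. So (11) gives $\eta\le2(\kappa a)^{1/3}$, and hence $K_N^2\eta\le c_*$. Proposition 1 yields
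$$R\lesssim K_N^2Ma\eta\lesssim\min(Ma,\;K_N^2\mathcal E_0).$$
Finally, $Ma\lesssim\mathcal E$ by (2).

**Part 3.** Take $c_{1,N}=\min\{1/(8T_N+32),\,1/(10N)\}$. If $\kappa d\le\pi/2$, then $\kappa a\le2c_{1,N}$ and Proposition 3(b) applies. Otherwise every cluster is a single point. Then $M\le N$ and Proposition 3(a) applies. ∎

## Appendix. Why the printed statement needs correction

Nothing here is used in the proof above. Both counterexamples consist of identical balls, so their Lipschitz character is fixed.

### A.1. Assertion (B) is false

*There are configurations satisfying (cos), with $a/d$ arbitrarily small, for which (FL) is singular.*

Let $M$ be a large power of $2$, and place the centres at the vertices of a regular $M$-gon on the unit circle. The chord lengths are $r_j=2\sin(\pi j/M)$. The number $\zeta=e^{i\pi/M}$ has degree $M$ over $\mathbb Q$, and $ir_j=\zeta^j+\zeta^{M-j}$. Hence $r_1,\dots,r_{M/2}$ are rationally independent.

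The vector $((-1)^m)_m$ is an eigenvector of $4\pi G$, with eigenvalue
$$\lambda(\kappa)=\sum_{j=1}^{M-1}(-1)^je^{i\kappa r_j}/r_j .$$
Let $s_p$ be the sum of $1/r_j$ over $j\equiv p\pmod4$. Each $s_p$ is asymptotic to $s=M\log M/(4\pi)$. Define $\alpha\in(0,\pi/2)$ by $s_2\sin\alpha=s_0\sin(\pi/3)$, so that $\alpha\to\pi/3$ as $M\to\infty$.

Set $\varphi_j=0$ for odd $j$, $\varphi_j=\pi/3$ for $j\equiv0$, and $\varphi_j=-\alpha$ for $j\equiv2\pmod 4$. Then $\varphi_{M-j}=\varphi_j$. Define
$$\lambda_*(t)=\sum_j(-1)^je^{i(\varphi_j+tr_j)}/r_j .$$
The number $\lambda_*(0)$ is real and asymptotic to $-s$. Moreover, $\operatorname{Im}\lambda_*'(0)=\sum_j(-1)^j\cos\varphi_j<0$.

Fix a large $M$. Kronecker's theorem gives $\kappa_n\to\infty$ with $e^{i\kappa_nr_j}\to e^{i\varphi_j}$ for every $j$. Thus $\lambda(\kappa_n+t)\to\lambda_*(t)$ uniformly in $t$. By the intermediate value theorem, there are $t_n\to0$ such that $\lambda(\kappa_n+t_n)$ is real for large $n$.

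For large $n$, the wave number $\kappa=\kappa_n+t_n$ satisfies (cos), and $\lambda(\kappa)\le-s/2$. Balls of radius $1/|\lambda|$ have capacitance $4\pi/|\lambda|$, so they make (FL) singular. They have $a/d=O(1/\log M)$. ∎

Here $\kappa a$ is large. This is permitted by (B) on its own and by the invertibility lemma of [1].

### A.2. Assertion (A) is false without (cos)

*There are configurations in a fixed cube, with $\kappa\le3$ and with $a$ and $\sqrt M\,a/d$ arbitrarily small, for which (FL) has no solution for some $\theta$.*

The matrix $G$ omits the diagonal radiation term $i\kappa/(4\pi)$, and this omission acts as a slight gain. We build a cavity whose leakage exactly balances it.

**The configuration.** Let $P=(-1,1)^3$, $W=[-\frac54,\frac54]^3\setminus P$ and $B=B(0,\frac94)$. Tile $W$ by cubes of side $h$, where $1/(4h)$ is an integer. Centre a ball of capacitance $Vh^3$ in each cube. We consider
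$$\tfrac52\le\kappa\le3,\qquad V_0\le V\le h^{-1/4},$$
where $V_0$ is a large constant. Throughout this rectangle, $a\lesssim h^{11/4}$ and $\sqrt M\,a/d\lesssim h^{1/4}$.

The first two Dirichlet eigenvalues of $P$ are $\lambda_1=3\pi^2/4\in(\frac{25}4,9)$ and $3\pi^2/2$. Let $\phi$ be the $L^2$-normalized first eigenfunction, extended by zero. Orthogonality below is in $L^2(B)$.

Let $\omega_m$ be the uniform measure on $|x-z_m|=h/4$ of mass $(\kappa h/4)/\sin(\kappa h/4)$. Define $\Pi u$ to be $\langle\omega_m,u\rangle$ on the $m$-th cube and zero outside $W$. The scaled trace and Poincaré inequalities give
$$\|\Pi u-1_Wu\|_2\lesssim h\|u\|_{H^1(B)}.\tag{12}$$
Define $\gamma$ by
$$\gamma^{-1}=V^{-1}-\frac{\kappa h^3}{4\pi}\big(\cot(\kappa h/4)+i\big).$$
Then $\gamma=V(1+O(Vh^2))$ and $\operatorname{Im}\gamma\asymp V^2h^3$.

Let $\Lambda$ be the outgoing Dirichlet-to-Neumann map on $\partial B$. We use its standard properties [12, §2.6]. It is norm-continuous in $\kappa$, and $\operatorname{Re}\int_{\partial B}\bar u\Lambda u\le0$. Also $L(u):=\operatorname{Im}\int_{\partial B}\bar u\Lambda u$ is positive unless $u|_{\partial B}=0$. On $H^1(B)$, put
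$$b(u,v)=\int_B\big(\nabla u\cdot\nabla\bar v-\kappa^2u\bar v+\gamma\,\Pi u\,\overline{\Pi v}\big)-\int_{\partial B}\bar v\,\Lambda u .$$

Suppose $b(u,\cdot)=0$ with $u\ne0$. Then $u=\Phi_\kappa*\sum_m Q_m\omega_m$, where $Q_m=-\gamma h^3\langle\omega_m,u\rangle$, so $Q\ne0$. Pairing with $\omega_m$ as in (10) gives $Q+Vh^3GQ=0$. Steps 1–4 construct such a $u$.

**Step 1: reduction to one equation.** Put $\|w\|_V^2=\|w\|_{H^1}^2+V\|w\|_{L^2(W)}^2$. We claim that, for large $V_0$,
$$|b(w,w)|\gtrsim\|w\|_V^2\qquad(w\perp\phi).\tag{13}$$
Otherwise there is a sequence with $V\to\infty$, $w\perp\phi$, $\|w\|_V=1$ and $b(w,w)\to0$. Imaginary parts give $L(w)\to0$. So a weak limit $w_*$ vanishes on $\partial B$ as well as on $W$, and $w_*\perp\phi$.

The shell $\frac54<|x|<\frac94$ has first Dirichlet eigenvalue $\pi^2$. Hence $\|\nabla w_*\|_2^2\ge\pi^2\|w_*\|_2^2$. On the other hand, real parts give
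$$\|\nabla w\|_2^2+\operatorname{Re}\gamma\,\|\Pi w\|_2^2\le9\|w\|_2^2+o(1).$$
Thus $w_*=0$. The same inequality and (12) then give $\|w\|_V\to0$, a contradiction.

By (13) and Lax–Milgram, there is a unique $u\in\phi+\phi^\perp$ with $b(u,v)=0$ for all $v\perp\phi$. Since $\Pi\phi=0$, it satisfies $\|u\|_V\lesssim1$. The function $F(\kappa,V)=b(u,\phi)$ is bounded and continuous, and
$$b(u,v)=F\int\phi\bar v,\qquad\operatorname{Im}F=\operatorname{Im}\gamma\,\|\Pi u\|_2^2-L(u).\tag{14}$$
We seek a zero of $F$, using the following observation.

(∗) *No weak limit $u_*$ of these functions both vanishes on $W$ and solves $-(\Delta+\kappa^2)u_*=F_*\phi$ in $B$ for a constant $F_*$.*

Indeed, expansion in Dirichlet eigenfunctions would give $u_*=\phi$ in $P$. Its normal derivative would then jump across $\partial P$, contradicting $u_*\in H^2_{\rm loc}(B)$.

**Step 2: the sides $\kappa=5/2$ and $\kappa=3$.** As $V\to\infty$, weak limits of $u$ vanish on $W$ and so restrict to $H^1_0(P)$. Hence $F-(\lambda_1-\kappa^2)\to0$. Fix $V_0$ so large that $\operatorname{Re}F>0$ at $\kappa=5/2$ and $\operatorname{Re}F<0$ at $\kappa=3$.

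**Step 3: $\operatorname{Im}F<0$ at $V=V_0$ for small $h$.** Otherwise (14) gives $L(u)\to0$ along a sequence $h\to0$. By (12), a weak limit solves
$$(-\Delta-\kappa^2+V_01_W)u_*=F_*\phi .$$
On $\partial B$ it satisfies $u_*=0$ and $\partial_\nu u_*=\Lambda u_*=0$. Unique continuation for bounded potentials [10, Chapter 8] gives $u_*=0$ outside $P$. This contradicts (∗).

**Step 4: $\operatorname{Im}F>0$ at $V=h^{-1/4}$ for small $h$.** We have $V\|\Pi u\|_2\gtrsim1$, since otherwise passing to a limit in (14) would contradict (∗). Hence $\operatorname{Im}\gamma\,\|\Pi u\|_2^2\gtrsim h^3$.

To bound $L(u)$, let $\chi_0=1$. Fix smooth real functions $\chi_1,\dots,\chi_{25}$ that vanish on $P$ and equal $1$ outside $P\cup W$, with $\chi_{k-1}=1$ near $\operatorname{supp}\chi_k$. For $w=\chi_{k-1}u$ and small $h$, (14) gives $b(w,\chi_k^2w)=b(u,\chi_k^2u)=0$. Therefore (13) and (12) yield
$$\begin{aligned}
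\|\chi_ku\|_V^2&\lesssim|b(\chi_kw,\chi_kw)-b(w,\chi_k^2w)|\\
&\lesssim\|w\|_{L^2(W)}\|w\|_{H^1}+Vh\|w\|_{H^1}^2\\
&\lesssim h^{1/8}\|\chi_{k-1}u\|_V^2 .
\end{aligned}$$
Iterating gives $L(u)=L(\chi_{25}u)\lesssim h^{25/8}=o(h^3)$. So $\operatorname{Im}F>0$.

**Conclusion.** The real and imaginary parts of $F$ have opposite signs on the two respective pairs of opposite sides. By the Poincaré–Miranda theorem, $F$ has a zero. This gives a null vector $Q\ne0$ of (FL). It satisfies
$$0=\operatorname{Im}Q^*GQ=\frac\kappa{4\pi}\Big(\frac1{4\pi}\int_{\mathbb S^2}\Big|\sum_mQ_me^{i\kappa\theta\cdot z_m}\Big|^2d\theta-|Q|^2\Big).$$
Hence $\sum_mQ_me^{i\kappa\theta\cdot z_m}\ne0$ for some $\theta$. The matrix $I+Vh^3G$ is symmetric, so (FL) has no solution for this $\theta$. ∎
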